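\documentclass[fleqn]{llncs}

\usepackage{latexsym,amssymb,amsmath,array}

\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\lnf}{\mathsf{lnf}}

\begin{document}

\title{On the Undecidability of Left Sequentiality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Left sequentiality, introduced by Thatte in 1987, expresses that the
left-hand sides of an orthogonal rewrite system suffice to locate a
needed redex, whatever the right-hand sides are. Problem~9 of the RTA
list of open problems asks whether this property coincides with the
strong sequentiality of Huet and L\'evy and, if not, whether it is
decidable. We answer both questions negatively: four rules separate the
two notions, and left sequentiality is $\Pi^0_1$-complete. We also give
a syntactic condition, covering all constructor systems, under which the
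notions do coincide. A single left-hand side that violates the condition
is enough for undecidability. Finally, we show that strong sequentiality
itself is undecidable without left-linearity, when repeated variables
match only completely known terms. Under this convention, that settles
the decidability question in Problem~80 of the same list.
\end{abstract}

\section{Introduction}

Huet and L\'evy~\cite{HL91} proved that in an orthogonal term rewriting
system (TRS) one reaches the normal form of a term, if there is one, by
contracting only \emph{needed} redexes, those that no normalizing
rewrite sequence can avoid. Since neededness is undecidable, they asked
when a needed redex can be found by looking at the left-hand sides only.
Their answer is the class of \emph{strongly sequential} systems. It is
defined by pretending that a redex may be replaced by any term at all,
and they proved that membership in it is decidable.

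Klop and Middeldorp~\cite{KM91} simplified the decidability proof.
Jouannaud and Sadfi~\cite{JS95} and Comon~\cite{C00} extended the result
to overlapping left-linear systems, the latter with an exponential time
bound. Larger decidable classes were obtained by taking part of the
right-hand sides into account (Oyamaguchi~\cite{O93}, Comon~\cite{C00},
Jacquemard~\cite{J96}, Durand and Middeldorp~\cite{DM97}). For the
largest class of \cite{DM97}, Durand and Middeldorp~\cite{DM09} gave a
decision procedure that runs in double exponential time.

This work leaves open how much the left-hand sides really determine.
Replacing redexes by arbitrary terms is more pessimistic than ignorance
of the right-hand sides warrants, because a rule has the same right-hand
side each time it is used. Thatte~\cite{T87} therefore introduced
\emph{left sequentiality}, which quantifies over all actual choices of
right-hand sides. He proved that it coincides with strong sequentiality
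for constructor systems; another proof is given in \cite{KM91}. In 1991
Middeldorp asked whether the equivalence holds for all orthogonal
systems and, if not, whether left sequentiality is
decidable~\cite[Problem~9]{RTA}. In 1995 Comon asked whether strong
sequentiality is decidable for arbitrary, not necessarily left-linear,
systems~\cite[Problem~80]{RTA}. We know of no earlier answer to these
questions.

In this paper we solve Problem~9. There are left sequential orthogonal
systems that are not strongly sequential, and left sequentiality is
$\Pi^0_1$-complete. The usual way to prove undecidability, writing a
machine into the rewrite rules, is not available here, since the
right-hand sides are quantified away. Instead we let the left-hand sides
contain a finite list of tests for the right-hand sides. Needed redexes
can be located unless some choice of right-hand sides passes all tests,
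and every choice that passes them is forced to simulate a given machine.

After fixing terminology, we show in Section~\ref{basic} how tests are
built into left-hand sides, and we obtain the separating example.
Section~\ref{undecidable} contains the undecidability proof. In
Section~\ref{coincide} we extend Thatte's theorem to all orthogonal
systems in which every left-hand side whose root symbol also occurs
below the root of a left-hand side has at least two variables. The
systems of the undecidability proof miss this condition by one rule.
Section~\ref{nonlinear} deals with Comon's question. Here one must first
say how a repeated variable matches unevaluated terms. For the
convention that such terms never count as equal, which keeps the
underlying predicate monotonic, we prove that strong sequentiality is
$\Pi^0_1$-complete.

\section{Preliminaries}

For the basic notions of term rewriting see \cite{BN98}. TRSs are
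finite, left-hand sides are not variables, and the variables of a
right-hand side occur in the corresponding left-hand side. Terms may
contain variables. We write $p \leqslant u$ if position $p$ is a prefix
of position $u$. If $w$ is a word of unary symbols then $w\,t$ is the
result of applying these symbols to $t$. We use three classical facts
about orthogonal TRSs.
\begin{description}
\item[(O1)]
They are confluent \cite{R73}.
\item[(O2)]
Every reducible term has a needed redex, that is, a redex of which a
residual is contracted in every rewrite sequence to normal form. A term
with a normal form admits no infinite sequence of contractions of needed
redexes \cite{HL91}.
\item[(O3)]
A term with a normal form admits no rewrite sequence with infinitely
many root steps. (Such a sequence is outermost-fair, and outermost-fair
rewriting is normalizing \cite{OD77}.)
\end{description}

Let $\RR$ be an orthogonal TRS. An \emph{$\Omega$-term} may contain the
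additional constant $\Omega$, which stands for an unevaluated part. It
is \emph{partial} if it does contain $\Omega$. A \emph{refinement} of an
$\Omega$-term is obtained by replacing occurrences of $\Omega$,
independently, by $\Omega$-terms. An $\Omega$-term without redexes is an
\emph{$\Omega$-normal form} if it is partial and a \emph{normal form}
otherwise. The following observation is used throughout.
\begin{description}
\item[(N)]
A subterm in normal form is not changed by refinement, nor by rewriting
as long as no step takes place above it.
\end{description}

A \emph{variant} of $\RR$ is a TRS obtained from $\RR$ by changing
right-hand sides. Variants are again orthogonal. We write $t \to_? t'$
if $t'$ results from $t$ by replacing a redex by an arbitrary
$\Omega$-term. The predicates $\nf_\RR(t)$, $\lnf(t)$, and $\nf_?(t)$
state that $t$ rewrites to a normal form in $\RR$, in some variant of
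$\RR$, and by $\to_?$, respectively. An $\Omega$-position $u$ of $t$ is
an \emph{index} for a predicate if no refinement $t'$ of $t$ with
$t'|_u = \Omega$ satisfies the predicate. The TRS $\RR$ is
\emph{sequential}, \emph{left sequential}, or \emph{strongly sequential}
if every $\Omega$-normal form has an index for $\nf_\RR$, $\lnf$, or
$\nf_?$, respectively \cite{HL91,T87,KM91}. Strong sequentiality implies
left sequentiality, which implies sequentiality. To find a needed redex
in a term one replaces its outermost redexes by $\Omega$ and selects an
index.

We work with a sufficient condition for being an index. Let $u$ be an
$\Omega$-position of $t$. A \emph{$u$-sequence} for $t$ is a finite
rewrite sequence, in some variant of $\RR$, that starts from a
refinement $t'$ of $t$ with $t'|_u = \Omega$ and has no step at a prefix
of $u$. A left-hand side $l$ \emph{covers} $u$ at position $p < u$ if
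some $u$-sequence for $t$ ends in a term whose subterm at $p$ is an
instance of $l$. If $u$ is not covered at any position then it is
\emph{exposed}. Using $\to_?$ instead of variants in these definitions
gives the notion of a \emph{strongly exposed} position.

\begin{lemma}
\label{cover}
\mbox{}
\begin{enumerate}
\item
Exposed positions are indices for $\lnf$.
\item
If $l$ covers $u$ at $p$ then $l$ has a variable at a position $\pi$
with $p\pi \leqslant u$, and $l$ and $t|_p$ have the same symbols at all
proper prefixes of $\pi$.
\item
If $v$ is exposed in $t|_p$ then the position $pv$ of $t$ can be covered
only at proper prefixes of $p$.
\end{enumerate}
The same holds for $\to_?$, strongly exposed positions, and $\nf_?$.
\end{lemma}
\begin{proof}
A $u$-sequence leaves all symbols on the path to $u$ in place, including
the final $\Omega$. So a sequence to normal form has a first step at a
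prefix of $u$, and the left-hand side used in this step covers $u$. This
gives (1). It also gives (2), because $l$ does not contain $\Omega$. For
(3), note that the steps of a $pv$-sequence that take place below $p$
form a $v$-sequence for $t|_p$.
\qed
\end{proof}

We say that an exposed position $v$ of $t|_p$ \emph{lifts} to $t$ if
$pv$ is exposed in $t$. By (3), an exposed position of an argument of
$t$ lifts unless it is covered at the root.

\section{Basic Construction}
\label{basic}

In this section we turn a finite list of requirements on right-hand
sides into a set of left-hand sides that is left sequential if the
requirements cannot be met.

\subsection{Step 1}

We use constants $a$ and $b$, a binary symbol $g$, a symbol $h$ whose
arity is fixed below, and three further disjoint finite sets of symbols:
a set $U$ of unary \emph{operations}, a set $Q$ of binary \emph{states},
and a set $\Gamma$ of unary \emph{letters}. The signature may contain
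other symbols as well. Let $B$ be a set consisting of $g(a,a)$ and some
terms of the form
\[
\varphi(q(\gamma\,x,y)) \qquad
\text{with $\varphi \in U$, $q \in Q$, and $\gamma \in \Gamma$.}
\]
A \emph{test} is a pair $(w,n)$ where $w \in U^*$ and $n$ is a ground
term that contains neither $g$ nor $h$ nor an instance of a term in $B$.
A TRS $\SS$ \emph{passes} the test if $w\,g(a,a) \to_\SS^* n$. We fix
tests $(w_1,n_1), \dots, (w_m,n_m)$ with $m \geqslant 1$.

\subsection{Step 2}

Let $h$ have arity $m+1$ and put
\begin{align*}
H_1 &= h(w_1\,g(x_1,b), \dots, w_m\,g(x_m,b), a), \\
H_2 &= h(w_1\,g(b,x_1), \dots, w_m\,g(b,x_m), b), \\
H_3 &= h(n_1, \dots, n_m, z).
\end{align*}
For the rest of this section $\RR$ is a TRS that consists of
$H_1 \to a$, $H_2 \to a$, $H_3 \to a$, and one rule for each left-hand
side in $B$.

\begin{lemma}
\label{orthogonal}
The TRS $\RR$ is orthogonal and $n_1, \dots, n_m$ are normal forms.
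\end{lemma}
\begin{proof}
The second claim holds by the definition of tests. All left-hand sides
are linear, and distinct terms in $B$ do not unify. The terms $H_1$ and
$H_2$ clash in the last argument. Both clash with $H_3$ in the first
argument, since $n_1$ is ground and does not contain $g$. It remains to
consider proper subterms of left-hand sides with root in
$U \cup \{ g, h \}$. Terms in $B$ have none, and those of $H_3$ are
ground normal forms. In $H_1$ and $H_2$, every $g$ has an argument $b$
and no operation is applied to a term whose root is a state.
\qed
\end{proof}

As in Berry's well-known non-sequential example (see \cite{HL91}), each
of the three rules for $h$ ignores something that the other two inspect.
Let
\[
T = h(w_1\,g(\Omega,\Omega), \dots, w_m\,g(\Omega,\Omega), \Omega).
\]

\begin{lemma}
\label{pass}
The term $T$ is an $\Omega$-normal form, and no position other than
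$m+1$ is an index of $T$ for $\nf_\RR$. If $\RR$ passes all tests then
$\RR$ is not sequential.
\end{lemma}
\begin{proof}
Clearly $T$ contains no redex. If we refine the second argument of every
$g$ to $b$ and the last argument of $h$ to $a$, we get an instance of
$H_1$, which rewrites to the normal form $a$. So no first argument of a
$g$ is an index. The same argument with $H_2$ applies to the second
arguments. If $\RR$ passes all tests then
\[
h(w_1\,g(a,a), \dots, w_m\,g(a,a), \Omega) \to_\RR^*
h(n_1, \dots, n_m, \Omega) \to_\RR a,
\]
so $m+1$ is not an index either.
\qed
\end{proof}

\subsection{Step 3}

In the other direction we have to deal with all $\Omega$-normal forms
and all variants.

\begin{lemma}
\label{fail}
If no variant of $\RR$ passes all tests then every $\Omega$-normal form
has an exposed position. Hence $\RR$ is left sequential.
\end{lemma}
\begin{proof}
By Lemma~\ref{cover}(2), an exposed position of an argument of a term
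$t$ lifts to $t$ if the root of $t$ is not in $U \cup \{ h \}$, since no
left-hand side with such a root has a variable. It also lifts if
$t = \varphi(t_1)$ with $\varphi \in U$ and the root of $t_1$ is not a
state. In particular:
\begin{equation}
\text{exposed positions of $s$ and $s'$ lift to $w\,g(s,s')$ for all
$w \in U^*$.}
\tag{$\ast$}
\end{equation}
We use induction on the $\Omega$-normal form $t$. If $t = \Omega$ then
the root position is exposed. Otherwise every proper subterm of $t$
either is a normal form or is partial and has an exposed position. By
the above remarks only two shapes of $t$ remain.

Let $t = \varphi(q(t_1,t_2))$ with $\varphi \in U$ and $q \in Q$. Take
an exposed position of $t_1$ if $t_1$ is partial, and of $t_2$
otherwise. It lifts to $q(t_1,t_2)$. Suppose that
$\varphi(q(\gamma\,x,y))$ covers it at the root of $t$. Then the root of
$t_1$ is $\gamma$, by Lemma~\ref{cover}(2) in the first case and by (N)
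in the second. So $t$ is a redex, which is impossible.

Let $t = h(t_1, \dots, t_{m+1})$. Call $H_k$ \emph{reachable} if, in
some variant, some refinement of $t$ rewrites without root steps to an
instance of $H_k$. Only a reachable left-hand side can cover a position
at the root. For $i \leqslant m$ call $t_i$ \emph{regular} if it has the
form $w_i\,g(s_i,s_i')$. We distinguish three cases.

\emph{Case 1: some $t_i$ with $i \leqslant m$ is partial and not
regular.} Every exposed position of $t_i$ lifts, by
Lemma~\ref{cover}(2). Indeed, $H_3$ has no variable in its $i$-th
argument, and a cover by $H_1$ or $H_2$ would make $t_i$ regular.

\emph{Case 2: some $t_i$ with $i \leqslant m$ is a normal form and not
regular.} By (N), neither $H_1$ nor $H_2$ is reachable. If some $t_j$
with $j \leqslant m$ is partial then its exposed positions lift, because
$n_j$ is ground. Otherwise $t_1, \dots, t_m$ are normal forms. Since $t$
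is not a redex, $H_3$ is not reachable either, and the exposed positions
of $t_{m+1}$ lift.

\emph{Case 3: $t_1, \dots, t_m$ are regular.} We first show that $H_3$
is not reachable. Otherwise there is a variant $\SS$ such that for every
$i \leqslant m$ we have $w_i\,g(r_i,r_i') \to_\SS^* n_i$ for some
$\Omega$-terms $r_i$ and $r_i'$. Until a step takes place at the
displayed $g$, no symbol of $w_i$ is the root of a redex. Such a step
does take place because $n_i$ does not contain $g$. Hence
$g(r_i,r_i') \to_\SS^* g(a,a)$, and (O1) yields
$w_i\,g(a,a) \to_\SS^* n_i$. So $\SS$ passes all tests, contrary to the
assumption.

If $t_{m+1}$ is partial then its exposed positions lift, since $H_1$ and
$H_2$ have no variable in the last argument. If $t_{m+1}$ is a normal
form other than $a$ and $b$ then nothing is reachable and all exposed
positions of arguments lift. By symmetry it remains to consider
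$t_{m+1} = a$, where only $H_1$ can be reachable. Since $t$ is not a
redex, $s_j' \neq b$ for some $j \leqslant m$.
\begin{itemize}
\item
If $s_j'$ is partial then its exposed positions lift to $t_j$ by
($\ast$). They lift to $t$ because $H_1$ has no variable at or above
them.
\item
If $s_j'$ is a normal form and $s_j$ is partial then an exposed position
of $s_j$ lifts to $t_j$ by ($\ast$). Let $u$ be the corresponding
position of $t$. A $u$-sequence has no step above $s_j'$, so this
subterm remains different from $b$. Hence $H_1$ does not cover $u$ at
the root.
\item
If $t_j$ is a normal form then $H_1$ is not reachable, by (N), and all
exposed positions of arguments lift.
\qed
\end{itemize}
\end{proof}

The case distinctions in this proof inspect only the syntax of $t$. So
under the hypothesis of the lemma we have an algorithm that finds a
needed redex for all variants of $\RR$ at once.

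Let us apply the construction to $B = \{ g(a,a) \}$ and the two tests
$(\varepsilon,a)$ and $(\varepsilon,b)$. We obtain, for instance,
\[
\begin{array}{rcl@{\qquad}rcl}
h(g(x,b),g(y,b),a) & \to & a & h(a,b,z) & \to & a \\
h(g(b,x),g(b,y),b) & \to & a & g(a,a)   & \to & a
\end{array}
\]
By (O1) no variant rewrites $g(a,a)$ both to $a$ and to $b$, so this TRS
is left sequential. On the other hand,
\[
h(g(a,a),g(a,a),\Omega) \to_?^* h(a,b,\Omega) \to_? a.
\]
Together with Lemma~\ref{pass} this shows that $T$ has no index for
$\nf_?$. The observation that $\to_?$ may treat two copies of a redex
inconsistently goes back to Thatte~\cite{T87}. What $H_1$ and $H_2$ add
is a term whose only index for $\lnf$ depends on this difference.

\begin{theorem}
\label{separation}
There is an orthogonal TRS with four rules that is left sequential but
not strongly sequential.
\qed
\end{theorem}

\section{Undecidability of Left Sequentiality}
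\label{undecidable}

In this section $\Gamma = \{ 0, 1 \}$. A \emph{machine} $M$ consists of
a set of states $Q$, two states $q_0, q_f \in Q$, and a partial function
$\delta$ from $(Q \setminus \{ q_f \}) \times \Gamma$ to
$Q \times \Gamma^*$. An element $\iota = (q,\gamma)$ of the domain of
$\delta$ is an \emph{instruction}. If $\delta(\iota) = (q',w)$ then we
put
\[
P_\iota(x,y) = q(\gamma\,x,y) \qquad \text{and} \qquad
N_\iota(x,y) = q'(y,w\,x).
\]
A \emph{configuration} is a term $q(w\,a,w'\,a)$ with $q \in Q$ and
$w, w' \in \Gamma^*$. For configurations we write
$P_\iota(r,r') \vdash N_\iota(r,r')$. So a step replaces the top letter
of the first stack by a word and then exchanges the two stacks. Let
$C_0 = q_0(0\,a,0\,a)$ and $C_f = q_f(0\,a,0\,a)$. We say that $M$
\emph{accepts} if $C_0 \vdash^* C_f$.

Acceptance is $\Sigma^0_1$-complete. Indeed, if the number $k$ is stored
as $1^k\,0\,a$ then a step can test the first counter for zero and
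increment it, decrement it, or leave it as it is. Hence machines
simulate two-counter machines that start with empty counters and clear
them before halting, and the halting problem for these is
$\Sigma^0_1$-complete \cite{M67}.

Take new constants $c_1, d_1, c_2, d_2$. The set $U$ consists of an
operation $f$ and an operation $k_{\iota,i}$ for every instruction
$\iota$ and $i \in \{ 1, 2 \}$. Let $B$ be the set of left-hand sides of
the rules
\begin{align*}
g(a,a) &\to C_0, \\
k_{\iota,i}(q_0(0\,x,y)) &\to P_\iota(c_i,d_i), \\
f(P_\iota(x,y)) &\to f(N_\iota(x,y)),
\end{align*}
and consider, for all $\iota$ and $i$, the pairs
\[
\begin{array}{l@{\qquad}l}
(\varepsilon,\ C_0) & (k_{\iota,i},\ P_\iota(c_i,d_i)) \\[.5ex]
(f,\ f(C_f)) & (f\,k_{\iota,i},\ f(N_\iota(c_i,d_i)))
\end{array}
\]
These are tests, because $q_f$ has no instructions and the first
argument $d_i$ of $N_\iota(c_i,d_i)$ does not start with a letter. Let
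$\RR_M$ consist of the displayed rules and the three rules for $h$ that
Section~\ref{basic} associates with these tests. The following is
immediate.

\begin{lemma}
\label{accept-pass}
If $M$ accepts then $\RR_M$ passes all tests.
\qed
\end{lemma}

We will show that, conversely, every variant that passes all tests
simulates $M$. Pinning down an unknown term by two instances with
different constants is a familiar device in second-order unification
(cf.\ Goldfarb~\cite{G81}). Here there is an extra difficulty. The
unknown right-hand sides can be recursive, and they can recognize the
constants $c_i$ and $d_i$ by calling the rule for $H_3$. We overcome it
with the following consequence of (O2), a stability property in the
spirit of Berry~\cite{B78}.

\begin{lemma}
\label{intersection}
Let $\SS_1 \cup \SS_2$ be an orthogonal TRS with a normal form $n$. If
$t \to_{\SS_1}^* n$ and $t \to_{\SS_2}^* n$ then
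$t \to_{\SS_1 \cap \SS_2}^* n$.
\end{lemma}
\begin{proof}
If $t \neq n$ then $t$ has a redex $\Delta$ that is needed in
$\SS_1 \cup \SS_2$. Both given sequences contract a residual of
$\Delta$. Residuals are redexes of the same rule, so this rule belongs
to $\SS_1 \cap \SS_2$. Contracting $\Delta$ gives a term that, by the
confluence of $\SS_1$ and of $\SS_2$, again rewrites to $n$ in both
systems. By (O2) we reach $n$ after finitely many repetitions.
\qed
\end{proof}

\begin{lemma}
\label{forcing}
Let $\SS$ be a variant of $\RR_M$ that passes all tests. For every
instruction $\iota$ and all terms $r$ and $r'$ there is a sequence
$f(P_\iota(r,r')) \to_\SS^+ f(N_\iota(r,r'))$ that begins with a root
step.
\end{lemma}
\begin{proof}
The term $f(k_{\iota,i}(g(a,a)))$ rewrites in $\SS$ to
$f(P_\iota(c_i,d_i))$ and also to the normal form $f(N_\iota(c_i,d_i))$.
By (O1),
\begin{equation}
f(P_\iota(c_i,d_i)) \to_\SS^* f(N_\iota(c_i,d_i))
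\qquad \text{for $i \in \{ 1, 2 \}$.}
\tag{$\ast\ast$}
\end{equation}
Take constants $\hat c$ and $\hat d$ that do not occur in $\SS$, and let
$\rho_i$ be the map on terms that replaces $\hat c$ by $c_i$ and
$\hat d$ by $d_i$. Define
\[
\SS_i = \{\, l' \to r \mid \rho_i(l') \to r \in \SS \,\}.
\]
The only left-hand side of $\SS$ that contains $c_i$ or $d_i$ is $H_3$.
So $\SS_i$ extends $\SS$ by copies of the rule for $H_3$ in whose
left-hand sides at least one occurrence of $c_i$ or $d_i$ has become
$\hat c$ or $\hat d$. The copies in $\SS_2$ retain all occurrences of
$c_1$ and $d_1$ in $H_3$, and therefore $\SS_1 \cap \SS_2 = \SS$. The
new left-hand sides have the form $h(n_1', \dots, n_m', z)$, where the
$n_j'$ are ground and contain neither $g$ nor $h$ nor an instance of a
term in $B$. Distinct terms of this form do not unify. So
$\SS_1 \cup \SS_2$ is orthogonal, by the proof of
Lemma~\ref{orthogonal}.

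If $\rho_i(t) \to_\SS t''$ then $t \to_{\SS_i} t'$ for some $t'$ with
$\rho_i(t') = t''$. Indeed, if $\rho_i(t)|_p$ is an instance of the
linear term $l$ then $t|_p$ is an instance of a term $l'$ with
$\rho_i(l') = l$, and $\rho_i$ leaves the right-hand sides of $\SS$
unchanged. Applying this along ($\ast\ast$) gives
\[
f(P_\iota(\hat c,\hat d)) \to_{\SS_i}^* f(N_\iota(c_i',d_i'))
\quad \text{with $c_i' \in \{ \hat c, c_i \}$ and
$d_i' \in \{ \hat d, d_i \}$.}
\]
The two results are normal forms of $\SS_1 \cup \SS_2$, so by (O1) they
are equal. Hence $c_1' = c_2' = \hat c$ and $d_1' = d_2' = \hat d$. Now
Lemma~\ref{intersection} yields
\[
f(P_\iota(\hat c,\hat d)) \to_\SS^* f(N_\iota(\hat c,\hat d)).
\]
These two terms differ and $P_\iota(\hat c,\hat d)$ is a normal form, so
the sequence begins with a root step. As $\hat c$ and $\hat d$ do not
occur in $\SS$, we may replace them throughout by arbitrary terms.
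\qed
\end{proof}

\begin{lemma}
\label{pass-accept}
If some variant $\SS$ of $\RR_M$ passes all tests then $M$ accepts.
\end{lemma}
\begin{proof}
By the tests $(\varepsilon,C_0)$ and $(f,f(C_f))$ and by (O1), the term
$f(C_0)$ has the normal form $f(C_f)$ in $\SS$. Consider the maximal run
$C_0 \vdash C_1 \vdash \cdots$ of $M$. Lemma~\ref{forcing} gives
$f(C_0) \to_\SS^+ f(C_1) \to_\SS^+ \cdots$ with at least one root step
for every step of $M$. By (O3) the run is finite. If $C$ is its last
configuration then $f(C)$ is a normal form of $f(C_0)$. Hence $C = C_f$.
\qed
\end{proof}

\begin{corollary}
\label{gap}
If $M$ accepts then $\RR_M$ is not sequential. If $M$ does not accept
then $\RR_M$ is left sequential.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{accept-pass} with Lemma~\ref{pass}, and
Lemma~\ref{pass-accept} with Lemma~\ref{fail}.
\qed
\end{proof}

\begin{theorem}
\label{main}
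Left sequentiality of orthogonal TRSs is $\Pi^0_1$-complete. Moreover,
every property of orthogonal TRSs that follows from left sequentiality
and implies sequentiality is $\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
Hardness follows from Corollary~\ref{gap}, since $\RR_M$ is computable
from $M$. A failure of left sequentiality has a finite witness that can
be checked: an $\Omega$-normal form and, for each of its
$\Omega$-positions, a variant, a refinement that keeps this $\Omega$,
and a rewrite sequence to normal form. So left sequentiality is in
$\Pi^0_1$.
\qed
\end{proof}

Theorems~\ref{separation} and~\ref{main} do not depend on the details of
the definition. By the second part of Theorem~\ref{main} it is also
undecidable whether all variants of a TRS are sequential, each with its
own choice of indices. Furthermore, Lemmata~\ref{fail}
and~\ref{pass-accept} hold over any extension of the signature, while
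the sequences that refute sequentiality and strong sequentiality use
only ground $\Omega$-terms built from symbols of the TRS. So one may
allow new symbols in the right-hand sides of variants, or restrict
attention to ground terms.

\section{When Left and Strong Sequentiality Coincide}
\label{coincide}

Call a function symbol \emph{inner} if it occurs below the root of some
left-hand side. A left-hand side is \emph{exceptional} if its root
symbol is inner and it contains at most one variable. Constructor
systems have no exceptional left-hand sides. In $\RR_M$, and in the
example of Section~\ref{basic}, $g(a,a)$ is the only one. We show that
it cannot be dispensed with. The idea is to imitate $\to_?$ by
collapsing rules, with the desired contractum supplied by the
refinement. Like Klop and Middeldorp~\cite{KM91}, we analyze a minimal
term without indices.

In this section $\RR$ is an orthogonal TRS that is not strongly
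sequential, and covering refers to $\to_?$. By Lemma~\ref{cover}(1) some
$\Omega$-normal form has no strongly exposed position. We fix such a
term $t$ with as few occurrences of symbols other than $\Omega$ as
possible, variables included.

An $\Omega$-term is \emph{soft} if one of its refinements rewrites by
$\to_?$ to a redex, and hence to every $\Omega$-term. The term $\Omega$
is soft, and soft subterms of $t$ are partial. Let $X$ be a non-empty
prefix-closed set of non-variable positions of a left-hand side $l$. Its
\emph{border} $\partial X$ consists of the positions of $l$ outside $X$
whose parent is in $X$. Border positions are pairwise parallel. We call
$X$ a \emph{match} of $l$ in $s$ if $l$ and $s$ have the same symbols on
$X$ and $s|_\pi$ is soft for every $\pi \in \partial X$ that is a
non-variable position of $l$.

\begin{lemma}
\label{match}
Let $s$ be an $\Omega$-term.
\begin{enumerate}
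\item
If $s \neq \Omega$ is soft then some left-hand side has a match in $s$.
\item
A left-hand side $l$ covers the $\Omega$-position $u$ of $s$ at $p$ if
and only if $l$ has a match $X$ in $s|_p$ and a variable position
$\pi \in \partial X$ with $p\pi \leqslant u$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s \neq \Omega$ is soft then a refinement of $s$ rewrites without
root steps to an instance of some left-hand side $l$. Let $X$ be the set
of non-variable positions $\pi$ of $l$ such that $s$ has a symbol other
than $\Omega$ at $\pi$ and no step takes place at a prefix of $\pi$. If
$\pi \in \partial X$ is a non-variable position of $l$ then either
$s|_\pi = \Omega$, or there is a step at $\pi$ and none above it. In
both cases $s|_\pi$ is soft. So $X$ is a match, which proves (1).

For the ``only if'' part of (2), apply the same construction to $s|_p$
and the steps of the $u$-sequence below $p$. All proper prefixes of the
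position $\pi$ of Lemma~\ref{cover}(2) belong to $X$, so
$\pi \in \partial X$. For the ``if'' part, refine and rewrite
$s|_{p\pi'}$ to $l|_{\pi'}$ for every non-variable position
$\pi' \in \partial X$. This is a $u$-sequence. Since $l$ is linear, it
creates an instance of $l$ at $p$.
\qed
\end{proof}

\begin{lemma}
\label{minimal}
\mbox{}
\begin{enumerate}
\item
If $X$ is a match of $l$ in $t|_p$ and $\pi \in \partial X$ is a
variable position of $l$ then $t|_{p\pi} = \Omega$.
\item
The root symbol of every partial proper subterm $t|_p \neq \Omega$ is
inner.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By left-linearity $t' = t[\Omega]_{p\pi}$ is an $\Omega$-normal
form. The set $X$ is also a match in $t'|_p$, so $p\pi$ is covered in
$t'$ by Lemma~\ref{match}(2). Any other $\Omega$-position $u$ of $t'$ is
an $\Omega$-position of $t$. It is covered in $t'$ because
$u$-sequences for $t$ are $u$-sequences for $t'$. Minimality gives
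$t' = t$.

(2) By minimality $t|_p$ has a strongly exposed position $v$, and
$v \neq \varepsilon$. In $t$ some $l$ covers $pv$ at a position $p'$,
and $p' < p$ by Lemma~\ref{cover}(3). Lemma~\ref{match}(2) and part (1)
give a match $X$ of $l$ in $t|_{p'}$ and $\pi \in \partial X$ with
$p'\pi = pv$. So $p = p'\pi'$ for a non-empty proper prefix $\pi'$ of
$\pi$. As $\pi' \in X$, the root symbol of $t|_p$ occurs in $l$ at
$\pi'$.
\qed
\end{proof}

\begin{lemma}
\label{collapse}
Let $\SS$ be a variant of $\RR$ in which every left-hand side with an
inner root symbol has a variable as its right-hand side. For every soft
proper subterm $s$ of $t$ and every term $r$, some refinement of $s$
rewrites in $\SS$ to $r$.
\end{lemma}
\begin{proof}
We use induction on $s$. If $s = \Omega$ then $r$ is a refinement of
$s$. Otherwise some $l$ has a match $X$ in $s$. By
Lemma~\ref{minimal}(2) the root of $l$ is inner, so $\SS$ has a rule
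$l \to x$. Let $\sigma = \{ x \mapsto r \}$. The subterm $s|_\pi$ is
soft for every $\pi \in \partial X$; for variable positions this follows
from Lemma~\ref{minimal}(1). By the induction hypothesis it has a
refinement that rewrites to $(l\sigma)|_\pi$. So a refinement of $s$
rewrites to $l\sigma$ and then to $r$.
\qed
\end{proof}

\begin{theorem}
\label{thatte}
An orthogonal TRS without exceptional left-hand sides is left sequential
if and only if it is strongly sequential.
\end{theorem}
\begin{proof}
Let $\RR$ and $t$ be as above and suppose that $\RR$ has no exceptional
left-hand side. It suffices to show that no $\Omega$-position $u$ of $t$
is an index for $\lnf$. Since $u$ is covered, Lemmata~\ref{match}(2)
and~\ref{minimal}(1) give a match $X$ of some $l$ in some $t|_p$ and a
position $\pi \in \partial X$ such that $u = p\pi$ and $l|_\pi$ is a
variable $y$.

We choose a right-hand side $r$ for $l$. If $l$ has a variable other
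than $y$ then $r$ is such a variable. Otherwise the root of $l$ is not
inner, and $p = \varepsilon$ by Lemma~\ref{minimal}(2). As $t$ is not a
redex, $\partial X$ then contains a non-variable position $\pi'$ of $l$.
The term $l|_{\pi'}$ is ground, and it is a normal form by
orthogonality. We take $r = l|_{\pi'}$. In both cases $l \to r$ belongs
to a variant $\SS$ that satisfies the hypothesis of
Lemma~\ref{collapse}.

For every $\pi' \in \partial X \setminus \{ \pi \}$ we refine the soft
term $t|_{p\pi'}$ so that it rewrites in $\SS$ to $l|_{\pi'}$. All
occurrences of $\Omega$ outside $t|_p$ are refined to a variable. The
resulting term $t'$ has $\Omega$ at $u$, and
\[
t' \to_\SS^* t'[\,l\{ y \mapsto \Omega \}\,]_p \to_\SS t'[r]_p.
\]
The last term does not contain $\Omega$. Either it is the normal form
$r$, or it arises from $t$ by replacing subterms by variables, which
creates no redex in a left-linear TRS. Hence $\lnf(t')$ holds.
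\qed
\end{proof}

So by Comon's bound \cite{C00} left sequentiality is decidable in
exponential time for systems without exceptional left-hand sides,
whereas by Corollary~\ref{gap} it is undecidable for systems with one.

\section{Strong Sequentiality without Left-Linearity}
\label{nonlinear}

In this section TRSs need not be left-linear. Sequentiality is a
property of predicates that are \emph{monotonic}, that is, preserved
under refinement \cite{HL91}. If $\Omega$ is treated as an ordinary
constant then $\nf_?$ is no longer monotonic. With left-hand sides
$f(x,x)$ and $g(a,x)$, it would hold for $g(f(\Omega,\Omega),\Omega)$
but not for $g(f(a,b),\Omega)$. Two unevaluated terms are not known to
be equal, so we call an $\Omega$-term an \emph{$l$-redex} only if all
its refinements are instances of $l$. Equivalently, it has the form
$l\sigma$ where $x\sigma$ does not contain $\Omega$ for any variable $x$
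that is repeated in $l$. Nothing changes for linear $l$ or for terms
without $\Omega$, and $\nf_?$ is monotonic for every TRS. We define
$\to_?$, $\Omega$-normal forms, and strong sequentiality with this
notion of redex. We make no claim about the non-monotonic reading.

Covering now refers to $\to_?$ and to $l$-redexes, and exposed means
strongly exposed. Lemma~\ref{cover} remains valid with the same proof,
and the variable in part (2) is not repeated in $l$.

Let $M$ be a machine. We use a further constant $c$, a symbol $e$ of
arity four, and now a unary symbol $h$. The left-hand sides of the TRS
$\NN_M$ are $g(a,a)$ and, for all instructions $\iota$, the following
terms, where $P_\iota = P_\iota(x,y)$ and $N_\iota = N_\iota(x,y)$:
\[
\begin{array}{l@{\qquad\qquad}l}
\text{type 1} & \text{type 2} \\[.5ex]
e(a,a,C_0,g(z,b)) & e(c,c,C_0,g(b,z)) \\
e(a,a,N_\iota,e(z,b,P_\iota,a)) & e(c,c,N_\iota,e(b,z,P_\iota,c)) \\
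h(e(z,b,C_f,a)) & h(e(b,z,C_f,c))
\end{array}
\]
All right-hand sides are $a$. In the middle row $x$ and $y$ occur twice.
The left-hand sides do not overlap, even if these occurrences are
renamed apart.

\begin{lemma}
\label{nl-accept}
If $M$ accepts then $\NN_M$ is not strongly sequential.
\end{lemma}
\begin{proof}
Let $C_0 \vdash \dots \vdash C_n = C_f$. Define
$t_{-1} = g(\Omega,\Omega)$, $t_i = e(\Omega,\Omega,C_i,t_{i-1})$ for
$0 \leqslant i \leqslant n$, and $t_{n+1} = h(t_n)$. The term $t_{n+1}$
is an $\Omega$-normal form. The terms $t_{-1}, \dots, t_n$ are soft.
Indeed, $t_{-1}$ and $t_0$ can be refined to redexes. For
$1 \leqslant i \leqslant n$, by induction, a refinement of $t_i$
rewrites to the redex $e(a,a,C_i,e(a,b,C_{i-1},a))$.

Consider the $\Omega$ that is the $j$-th argument of $t_i$, where
$j \in \{ 1, 2 \}$ and $-1 \leqslant i \leqslant n$. Keeping this
$\Omega$, we turn $t_{i+1}$ into a redex of type $j$. To this end we
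refine the other $\Omega$-arguments of $t_i$ and $t_{i+1}$ to the
constants that the left-hand side prescribes and, if $i \geqslant 0$,
rewrite a refinement of $t_{i-1}$ to $a$ or $c$. Every $\Omega$ outside
$t_{i+1}$ is refined to $a$. Contracting the redex to $a$ leaves a term
without $\Omega$. This term has a normal form, since replacing a redex
by $a$ decreases the size. So $t_{n+1}$ has no index for $\nf_?$.
\qed
\end{proof}

For the converse, suppose that $\NN_M$ is not strongly sequential. Let
$t$ be an $\Omega$-normal form of minimal size without exposed
positions. Every partial proper subterm of $t$ has an exposed position.
The \emph{child} of a term with root $e$ or $h$ is its last argument. A
subterm $s$ of $t$ \emph{absorbs} its child $s'$ if $s'$ is partial and
no exposed position of $s'$ lifts to $s$. Since $z$ is the only variable
that is not repeated, Lemma~\ref{cover} gives the first of the following
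statements, and the second follows from the first.
\begin{description}
\item[(A)]
Exposed positions of arguments other than children always lift. If an
exposed position of the child $s'$ of $s$ does not lift to $s$ then $s'$
has root $e$ or $g$ and, for some $j \in \{ 1, 2 \}$, the position lies
in the $j$-th argument of $s'$ and is covered at the root of $s$ by a
left-hand side of type $j$.
\item[(B)]
If $s$ absorbs $s' = e(s_1,s_2,s_3,s_4)$ then $s_3$ is a normal form,
and $s_4$ is a normal form or is absorbed by $s'$.
\end{description}
A term with root $e$ or $g$ is \emph{blocked} if its first or second
argument is $b$. No refinement of a blocked term rewrites to a redex. So
a blocked term keeps its root symbol and absorbs nothing.

\begin{lemma}
\label{nl-top}
The term $t$ absorbs a child that is not blocked, and its other
arguments are normal forms.
\end{lemma}
\begin{proof}
We have $t \neq \Omega$. By (A), $t$ absorbs a child $t'$ and has no
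other partial argument. Suppose that the second argument of $t'$ is $b$;
the other case is symmetric. By (A), a left-hand side $l$ of type~1
covers, at the root of $t$, a position $u$ in the first argument of
$t'$. Since $t'$ absorbs nothing, (B) shows that its other arguments are
normal forms. By (N), a $u$-sequence changes $t$ only at or below the
position of $z$ in $l$. So $t$ is already an $l$-redex, a contradiction.
\qed
\end{proof}

\begin{lemma}
\label{nl-step}
Let the subterm $s$ of $t$ absorb a child $s'$ that is not blocked. Then
for both $j \in \{ 1, 2 \}$ a left-hand side of type $j$ covers, at the
root of $s$, a position in the $j$-th argument of $s'$. If $s'$ has root
$e$ then $s'$ also absorbs a child that is not blocked.
\end{lemma}
\begin{proof}
By (A) the first claim holds for one value of $j$, say $j = 1$. The
covering sequence turns the second argument $s_2$ of $s'$ into $b$.
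Since $s_2 \neq b$, (N) shows that $s_2$ is partial. An exposed position
of $s_2$ lifts to $s'$ but not to $s$, so by (A) the claim also holds
for $j = 2$.

Let $s' = e(s_1,s_2,s_3,s_4)$. The two covering sequences turn $s_4$
into $a$ and into $c$, respectively. So $s_4$ is not a normal form, and
by (B) it is absorbed by $s'$. By (A) its root is $e$ or $g$. Since a
refinement of $s_4$ rewrites to $a$, it is not blocked.
\qed
\end{proof}

\begin{lemma}
\label{nl-reject}
If $\NN_M$ is not strongly sequential then $M$ accepts.
\end{lemma}
\begin{proof}
By Lemmata~\ref{nl-top} and~\ref{nl-step}, left-hand sides of both types
cover positions at the root of $t$. If this root were $e$ then the first
argument of $t$, a normal form, would equal both $a$ and $c$. So the
root is $h$, and the child of $t$ has root $e$. Repeated use of
Lemma~\ref{nl-step} gives subterms $t = t_{n+1}, t_n, \dots, t_0,
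t_{-1}$ with $n \geqslant 0$, each absorbing the next, such that
$t_n, \dots, t_0$ have root $e$ and $t_{-1}$ has root $g$. By (B) the
third argument $D_i$ of $t_i$ is a normal form for
$0 \leqslant i \leqslant n$.

For each $i \leqslant n$, a refinement of $t_{i+1}$ rewrites to a redex
without steps at the roots of $t_{i+1}$ and $t_i$. By (N) the third
arguments of these two terms, where present, are not changed. Comparing
with the left-hand sides, we find $D_0 = C_0$ for $i = -1$ and
$D_n = C_f$ for $i = n$. For $0 \leqslant i < n$ we find
$D_i = P_\iota(r,r')$ and $D_{i+1} = N_\iota(r,r')$ for some $\iota$,
$r$, and $r'$. Hence $C_0 = D_0 \vdash \dots \vdash D_n = C_f$.
\qed
\end{proof}

A failure of strong sequentiality has a finite witness, as in the proof
of Theorem~\ref{main}. Together with Lemmata~\ref{nl-accept}
and~\ref{nl-reject} this gives our last result.

\begin{theorem}
\label{nonlinear-main}
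Strong sequentiality of arbitrary TRSs, as defined in this section, is
$\Pi^0_1$-complete. This holds already for TRSs in which no variable
occurs more than twice in a left-hand side and which become orthogonal
when repeated variables are renamed apart.
\qed
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\newblock \emph{Term Rewriting and All That}.
\newblock Cambridge University Press, 1998.

\bibitem{B78}
G.~Berry.
\newblock Stable models of typed $\lambda$-calculi.
\newblock In \emph{Proc.\ 5th ICALP}, LNCS 62, pages 72--89, 1978.

\bibitem{C00}
H.~Comon.
\newblock Sequentiality, monadic second-order logic and tree automata.
\newblock \emph{Information and Computation}, 157:25--51, 2000.
\newblock Preliminary version in \emph{Proc.\ 10th LICS}, 1995.

\bibitem{DM97}
I.~Durand and A.~Middeldorp.
\newblock Decidable call by need computations in term rewriting.
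\newblock In \emph{Proc.\ 14th CADE}, LNAI 1249, pages 4--18, 1997.

\bibitem{DM09}
I.~Durand and A.~Middeldorp.
\newblock On the complexity of deciding call-by-need.
\newblock arXiv:0901.0869, 2009.

\bibitem{G81}
W.D. Goldfarb.
\newblock The undecidability of the second-order unification problem.
\newblock \emph{Theoretical Computer Science}, 13:225--230, 1981.

\bibitem{HL91}
G.~Huet and J.-J. L\'evy.
\newblock Computations in orthogonal rewriting systems, I and II.
\newblock In \emph{Computational Logic: Essays in Honor of Alan
Robinson}, pages 395--443. MIT Press, 1991.
\newblock Revision of Rapport Laboria 359, 1979.

\bibitem{J96}
F.~Jacquemard.
\newblock Decidable approximations of term rewriting systems.
\newblock In \emph{Proc.\ 7th RTA}, LNCS 1103, pages 362--376, 1996.

\bibitem{JS95}
J.-P. Jouannaud and W.~Sadfi.
\newblock Strong sequentiality of left-linear overlapping rewrite
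systems.
\newblock In \emph{Proc.\ 4th CTRS}, LNCS 968, pages 235--246, 1995.

\bibitem{KM91}
J.W. Klop and A.~Middeldorp.
\newblock Sequentiality in orthogonal term rewriting systems.
\newblock \emph{Journal of Symbolic Computation}, 12:161--195, 1991.

\bibitem{M67}
M.L. Minsky.
\newblock \emph{Computation: Finite and Infinite Machines}.
\newblock Prentice-Hall, 1967.

\bibitem{OD77}
M.J. O'Donnell.
\newblock \emph{Computing in Systems Described by Equations}.
\newblock LNCS 58, 1977.

\bibitem{O93}
M.~Oyamaguchi.
\newblock NV-sequentiality: A decidable condition for call-by-need
computations in term-rewriting systems.
\newblock \emph{SIAM Journal on Computing}, 22:114--135, 1993.

\bibitem{R73}
B.K. Rosen.
\newblock Tree-manipulating systems and Church--Rosser theorems.
\newblock \emph{Journal of the ACM}, 20:160--187, 1973.

\bibitem{RTA}
The RTA list of open problems.
\newblock Problem 9 (A.~Middeldorp, April 1991) and Problem 80
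(H.~Comon, April 1995).
\newblock \texttt{www.cs.tau.ac.il/\~{}nachum/rtaloop/}.

\bibitem{T87}
S.~Thatte.
\newblock A refinement of strong sequentiality for term rewriting with
constructors.
\newblock \emph{Information and Computation}, 72:46--65, 1987.

\end{thebibliography}

\end{document}
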